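\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Gm{{\mathbb G}_{\mathrm m}}
\newcommand\Qbar{\overline{\Q}}
\newcommand\cP{\mathcal P}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\bd{{\mathbf d}}
\newcommand\fm{\mathfrak m}
\newcommand\hhat{\hat h}
\newcommand\Ebar{\overline E}
\newcommand\eps{\varepsilon}
\newcommand\rd{\mathrm d}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title[Unicritical polynomials of varying degree]{The Dynamical Andr\'e--Oort Problem: Unicritical Polynomials of Varying Degree}
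\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the plane curves containing infinitely many points $(a,b)$ such that $z^d+a$ and $z^d+b$ are postcritically finite for some degree $d$, which may depend on the point. For instance, $y=x^k$ is such a curve exactly when $6\nmid k$. On an irreducible curve of degree $D$ that is neither binomial nor parallel to an axis, we show that the number of these points, counted over all $d$ together, is at most $(2D)^\kappa$ for an effective absolute constant $\kappa$. The bound persists when each coordinate has its own degree, and in that setting we obtain a classification and a bound in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in arithmetic geometry is that a variety carries a Zariski dense set of special points only for a geometric reason. For points whose coordinates are roots of unity, the varieties in question are the \emph{torsion cosets} of $\Gm^n$, that is, the translates of subtori by torsion points. For pairs of singular moduli, the curves in question were found by Andr\'e \cite{Andre}. Baker and DeMarco \cite{BD} proposed a dynamical analogue, in which the special points are the \emph{postcritically finite} (PCF) maps, those whose critical points all have finite orbit. Put
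$$\cP_d=\{c\in\C: z^d+c\text{ is PCF}\},\qquad \cP=\bigcup_{d\ge2}\cP_d.$$
Ghioca, Krieger, Nguyen and Ye \cite[Theorem 1.1]{GKNY} proved that, for fixed $d$, the only irreducible plane curves with infinitely many points in $\cP_d^2$ are the lines $x=t_0$ and $y=t_0$ with $t_0\in\cP_d$, and the lines $y=\zeta x$ with $\zeta^{d-1}=1$.

Much has been proved since. Favre and Gauthier \cite{FG} treated all one-parameter families of polynomials. For $d=2$, DeMarco and Mavraki \cite{DM} extended the theorem of \cite{GKNY} to $\A^n$, and bounded the number of PCF pairs on a non-special curve in terms of its degree. DeMarco, Mavraki and Ye \cite{DMY} obtained uniform bounds in the moduli space of rational maps of a given degree, and a recent preprint of Ji and Xie \cite{JX} proves the Baker--DeMarco conjecture in full. In all of these results the degrees of the maps are fixed in advance. In this article we remove that hypothesis from the theorem of \cite{GKNY}.

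Call a plane curve \emph{binomial} if it is the closure of $\{x^ry^s=\gamma\}\subset\Gm^2$, where $r,s$ are nonzero coprime integers and $\gamma\in\C^*$.

\begin{theorem}\label{main}
Let $C\subset\A^2$ be an irreducible complex curve. Then $C$ has infinitely many points in $\bigcup_{d\ge2}\cP_d^2$ if and only if it is one of the following:
\begin{itemize}
\item[(1)] a line $x=t_0$ or $y=t_0$ with $t_0\in\cP$;
\item[(2)] a binomial curve $x^ry^s=\zeta$, where $\zeta$ is a root of unity, $6\nmid r$ and $6\nmid s$;
\item[(3)] a binomial curve $x^ry^s=\zeta$, where $\zeta$ is a root of unity of order divisible by $2$ or by $3$.
\end{itemize}
\end{theorem}

Away from binomial curves, the finiteness is uniform and effective, even if the two coordinates are allowed different degrees.

\begin{theorem}\label{count}
There is an effectively computable absolute constant $\kappa$ with the following property. Let $C\subset\A^2$ be an irreducible complex curve of degree $D$, not parallel to an axis.
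\begin{itemize}
\item[(a)] If $C$ is not binomial, then $\#(C\cap\cP^2)\le(2D)^\kappa$.
\item[(b)] For every $d\ge2$ we have $\#(C\cap\cP_d^2)\le(2D)^\kappa d$, unless $C$ is a line $y=\zeta x$ with $\zeta^{d-1}=1$.
\end{itemize}
\end{theorem}

Part (b) contains the theorem of \cite{GKNY}. Since $\cP_d$ is stable under multiplication by $(d-1)$-st roots of unity, a binomial curve through one point of $\cP_d^2\cap\Gm^2$ passes through $d-1$ of them. So neither the hypothesis in (a) nor the factor $d$ in (b) can be dropped.

We also treat every dimension. By a \emph{coset} we mean a translate of a subtorus. For $V\subset\Gm^n$, let $V^\circ$ be the complement in $V$ of all positive-dimensional cosets contained in $V$.

\begin{theorem}\label{higher}
{\rm(a)} An irreducible complex variety $V\subset\A^n$ has a Zariski dense set of points in $\cP^n$ if and only if, up to a permutation of the coordinates, $V=\{c\}\times\overline T$, where $0\le m\le n$, $c\in\cP^m$, and $T\subset\Gm^{n-m}$ is a torsion coset on which no coordinate is constant.

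{\rm(b)} If $V\subset\Gm^n$ is defined by complex polynomials of degree at most $D$, then $\#(V^\circ\cap\cP^n)\le(2D)^{\kappa(n)}$, with $\kappa(n)$ effectively computable.
\end{theorem}

Theorem \ref{bogomolov} extends (b) to points of small height. For roots of unity, Beukers and Smyth \cite{BS} proved the bound $11D^2$ on plane curves, and one might hope for a quadratic bound in Theorem \ref{count}(a). This fails, although it holds for maps of very large degree.

\begin{prop}\label{exponent}
{\rm(a)} The irreducible curve $(1+x^{d-1})(1+y^{d-1})=1$, of degree $D=2d-2$, has at least $D^3/8$ points in $\cP_d^2$.

{\rm(b)} For every $D$ there is a $d_0$ such that each curve of degree $D$ as in Theorem \ref{count}(a) has at most $11D^2$ points with both coordinates in $\bigcup_{d\ge d_0}\cP_d\setminus\{0\}$.
\end{prop}

Thus $\kappa\ge3$. Our proof gives a much larger value, and we do not know the best exponent.

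The main ingredient is Theorem \ref{gap}, a lower bound for the critical height of a non-special hypersurface which is polynomial both in its degree and in the degrees of the maps. The proof in \cite{GKNY} uses external rays. We use instead the fact that the moments of the bifurcation measure are rational numbers with small denominators. On a curve of very small height, the Hodge index theorem makes the moments of various pulled-back measures nearly equal, and the product formula then makes them exactly equal up to a high order (Section \ref{sec:moments}). An algebraic and $p$-adic study of these identities determines the curve (Section \ref{sec:gap}). The Weil height is included throughout as the case $d=\infty$, and this lets us pass to all degrees at once (Section \ref{sec:proofs}).

Several ideas come from earlier work. The route to uniformity through a lower bound for a height pairing is that of DeMarco, Krieger and Ye \cite{DKY}, and the use of the Hodge index theorem in dynamics goes back to Yuan and Zhang \cite{YZ}. Expansions of B\"ottcher coordinates at infinity are used to produce orbit relations in \cite{BD,FG}. The denominators in the uniformization of the complement of the Mandelbrot set have been studied by several authors; see \cite{Levin,Shimauchi}. Hypersurfaces are reduced to curves by slicing in \cite{DM}. For the Weil height alone our estimates are known in sharper form \cite{AD,AV}, and Section \ref{sec:small} adapts the auxiliary polynomials of that theory. The roots of unity in $\cP_d$ that we use appear in Sano's classification \cite{Sano}.

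\section{Preliminaries}

Implied constants and the constants $\kappa_1,\kappa_2,\dots$ are effectively computable and depend at most on the number $n$ of variables. We write $\poly(T)$ for a quantity bounded by $(2T)^{O(1)}$. The degree of a function on a curve is its number of poles. Zeros and poles are counted with multiplicity.

\subsection{The generalized Mandelbrot sets}
For an integer $d\ge2$, let $p_0=x$ and $p_{m+1}=p_m^d+x$. Then $p_m\in\Z[x]$ is monic of degree $d^m$. Its roots are simple by Gleason's argument: they are algebraic integers, and $p_m'\equiv1\pmod d$. Let $\cM_d\subset\C$ be the set where $(p_m)$ is bounded. The map $\Phi_d=\lim p_m^{1/d^m}=x+O(1)$ is a biholomorphism from $\C\setminus\cM_d$ to $\{|w|>1\}$; see \cite[\S4.2]{GKNY}. We also allow $d=\infty$, with $\cM_\infty$ the closed unit disc and $\Phi_\infty(x)=x$.

Write $\Psi_d=\Phi_d^{-1}$, and let $G_d$ be $\log|\Phi_d|$, extended by $0$ on $\cM_d$. The normalized bifurcation measure $\mu_d=\rd\rd^cG_d$ is a probability measure, and $G_d(x)=\int\log|x-c|\,\rd\mu_d(c)$.

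For finite $d$, the usual escape criterion gives $|p_m|\le2^{1/(d-1)}$ on $\cM_d$. By the maximum principle,
\begin{equation}\label{escape}
\log^+|p_m|\le d^mG_d+\frac{\log2}{d-1}\quad\text{on }\C.
\end{equation}
If $k=\sum k_id^i$ in base $d$, put $\varphi_{d,k}=\prod p_i^{k_i}$. Put $\varphi_{\infty,k}=x^k$. Then $\varphi_{d,k}\in\Z[x]$ is monic of degree $k$. Each digit costs a factor of at most $2$ in \eqref{escape}, so
\begin{equation}\label{basis}
|\varphi_{d,k}|\le2(k+1)\exp(kG_d).
\end{equation}
L\"owner's distortion inequality $|\Psi_d'(w)|\ge1-|w|^{-2}$ gives $|\nabla G_d|\le1/(2\sinh G_d)$ off $\cM_d$. So $G_d^2$ is $1$-Lipschitz, and
\begin{equation}\label{holder}
G_d(x')\le G_d(x)+|x-x'|^{1/2}.
\end{equation}

The moments $\nu_l=\int c^l\,\rd\mu_d(c)$ satisfy $|\nu_l|\le2^l$, and their generating series is
$$\theta_d(x):=x\Phi_d'(x)/\Phi_d(x)=\sum_{l\ge0}\nu_lx^{-l}.$$
In particular $\theta_\infty=1$.

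\begin{lemma}\label{denominators}
For $d<\infty$ and $m\ge0$ we have $\theta_d=d^{-m}xp_m'/p_m+O(x^{1-d^{m+1}})$. Moreover, $d^m\nu_l\in\Z$ for $l<d^{m+1}-1$, and $d^m\nu_{d^m-1}\equiv1\pmod d$.
\end{lemma}

\begin{proof}
The series $xp_m'/p_m$ lies in $1+x^{-1}\Z[[1/x]]$. From $p_{m+1}=p_m^d(1+x/p_m^d)$ we get
$$\frac{xp_{m+1}'}{d^{m+1}p_{m+1}}-\frac{xp_m'}{d^mp_m}=\frac{1-d^{m+1}}{d^{m+1}}\,x^{1-d^{m+1}}+O(x^{-d^{m+1}}).$$
All three assertions follow by summing over $m$.
\end{proof}

These denominators prevent $\theta_d$ from being well approximated by algebraic functions.

\begin{lemma}\label{multiplicity}
Let $d<\infty$. Let $x,f_0,f_1,f_2$ be functions of degree at most $M$ on a smooth projective curve over $\Qbar$, with the $f_i$ not all zero. At any pole $Q$ of $x$,
$$\ord_Q\bigl(f_0+f_1\theta_d(x)+f_2\theta_d(x)^2\bigr)\le\poly(dM).$$
\end{lemma}

\begin{proof}
After multiplying by a polynomial in $x$ of degree at most $3M$, we may assume that the $f_i$ are integral over $\Qbar[x]$ and that all their Puiseux expansions at $x=\infty$ are $O(x^{4M})$. The norm of $f_0+f_1T+f_2T^2$ to $\Qbar(x)[T]$ is then a nonzero polynomial $R=\sum R_i(x)T^i$ of degree at most $N=4M^2$ in each variable. The series $R(x,\theta_d)$ is the product of the series in the statement and fewer than $M$ others, each $O(x^{4M})$. So it suffices to find a nonzero term of $R(x,\theta_d)$ with exponent at least $-dN(N+1)$.

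Fix a prime $p\mid d$ and an extension of $|\cdot|_p$ to $\Qbar$, and put $q=|d|_p^{-1}$. For $\rho>1$ consider the multiplicative norm $\|\sum a_lx^l\|_\rho=\max|a_l|_p\rho^l$. Let $m$ be least with $d^m-1>N$, and let $\rho$ range over the interval
$$\frac{\log q}{d^{m+1}-d^m}<\log\rho<\frac{\log q}{d^m-d^{m-1}}.$$
The sequence $q^j\rho^{1-d^j}$ has its only maximum at $j=m$. By Lemma \ref{denominators}, $\theta_d$ therefore has a unique dominant term, of exponent $1-d^m$. On a subinterval, each nonzero $R_i\theta_d^i$ has a unique dominant term, of exponent $e_i-i(d^m-1)$ with $0\le e_i\le N$. These exponents are distinct. Hence for a general $\rho$ the norms $\|R_i\theta_d^i\|_\rho$ are distinct, and one of these terms survives in the sum. Its exponent is at least $-Nd^m\ge-dN(N+1)$.
\end{proof}

\subsection{The height functions}
Let $K$ be a totally imaginary number field over which the objects under discussion are defined. For a place $v$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, and put $N_v=[K_v:\Q_v]/[K:\Q]$. Set $G_{d,v}=G_d$ for $v\mid\infty$ and $G_{d,v}=\log^+|\cdot|_v$ otherwise, and define
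$$h_d(c)=\sum_vN_vG_{d,v}(c).$$
Then $h_\infty$ is the Weil height $h$. For finite $d$, $h_d(c)$ is the canonical height of $c$ under $z^d+c$. It vanishes on $\cP_d$, which is an infinite Galois-stable set of algebraic integers. From \eqref{escape} and the identity $1+x^{d-1}=p_1/p_0$ we get
\begin{equation}\label{weil}
h(c)\le h_d(c)+\frac{\log2}{d-1}\quad(c\in\Qbar),\qquad h(1+c^{d-1})\le\frac{2\log2}{d-1}\quad(c\in\cP_d).
\end{equation}

For $\bd=(d_1,\dots,d_n)\in\{2,3,\dots,\infty\}^n$, put $h_\bd(z)=\sum h_{d_i}(z_i)$. Let $|\bd|$ be the largest finite $d_i$, or $1$ if there is none. For a nonzero $P\in K[x_1,\dots,x_n]$, let $\|P\|_v$ be the largest absolute value of a coefficient, and put
$$\fm_v(P)=\begin{cases}\int\log|P|_v\,\rd\mu_{d_1}\cdots\rd\mu_{d_n}&v\mid\infty,\\ \log\|P\|_v&v\nmid\infty,\end{cases}\qquad\hhat_\bd(P)=\sum_vN_v\fm_v(P).$$
Each $\fm_v$ is additive on products. Integrating one variable at a time shows that $\fm_v(P)\ge0$ if the lexicographically leading coefficient of $P$ is $1$. Hence $\hhat_\bd\ge0$. Since $\log^+|x|\le G_d(x)+\log2$, changing the measures one at a time shows that the classical logarithmic Mahler measure is at most $\fm_v(P)+O(\deg P)$. By Mahler's bound for the coefficients,
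\begin{equation}\label{coefficients}
\log\|P\|_v\le\fm_v(P)+O(\deg P)\qquad(v\mid\infty).
\end{equation}

\subsection{Adelic metrized line bundles}
On a smooth projective curve over $K$, we record an adelic metrized line bundle with a rational section $\sigma$ as an \emph{adelic divisor} $\Ebar=(E,(g_v))$, where $E=\operatorname{div}\sigma$ and $g_v=-\log\|\sigma\|_v$. It is \emph{effective} if $E\ge0$ and all $g_v\ge0$. It is \emph{nef} if it is semipositive and its height $h_{\Ebar}$ is nonnegative on algebraic points. On differences of semipositive adelic divisors, Zhang's symmetric bilinear pairing is given by
\begin{equation}\label{pairing}
\Ebar\cdot\Ebar'=h_{\Ebar}(E')+\sum_vN_v\int g_v'\,c_1(\Ebar)_v;
\end{equation}
see \cite{CLT}. In particular, a nef divisor pairs nonnegatively with an effective one. The Hodge index theorem of Faltings and Hriljac, in its adelic form \cite{YZ}, states that $\Ebar^2\le0$ whenever $\deg E=0$. So the Cauchy--Schwarz inequality holds in degree zero.

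\section{Small points on a hypersurface}\label{sec:small}

We first show that a hypersurface with many small points has small height.

\begin{prop}\label{small}
Let $P\in\Qbar[x_1,\dots,x_n]$ be irreducible of degree at most $D$, let $L\ge4D^2$ be an integer, and let $\eps\ge0$. Let $S$ be the set of $z\in\Qbar^n$ with $P(z)=0$ and $h_\bd(z)\le\eps$. Suppose that $P$ divides every polynomial that vanishes on $S$ and has degree less than $L$ in each variable. Then
$$\hhat_\bd(P)\ll D\bigl(\eps+L^{-1/2}\log L\bigr).$$
\end{prop}

\begin{proof}
We may replace $S$ by a finite subset with the same property, defined over $K$, and assume that $P$ involves $x_1$. Let $W$ be the space of polynomials over $K$ of degree less than $L$ in each variable. We identify $W$ with $K^{L^n}$ through the basis $\varphi_\alpha=\prod_i\varphi_{d_i,\alpha_i}(x_i)$, which is also a $\Z$-basis of the integer polynomials in $W$. Heights of vectors and subspaces are taken with the Euclidean norm at infinite places and the maximum norm at finite places.

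Put $r=\lfloor\sqrt L\rfloor$, so that $rD\le L/2$. Let $W'\subset W$ consist of the multiples of $P^r$. Then $\dim W'\ge(L/2)^n$ and $\operatorname{codim}W'\le nrDL^{n-1}$. We estimate the height $h(W')$ in two ways.

Order the basis $P^rx^\alpha$ of $W'$ lexicographically. At a finite place its exterior product has norm $\|P\|_v^{r\dim W'}$, by Gauss's lemma. At an infinite place, Gram--Schmidt orthogonalization writes this norm as the product of the norms of polynomials $P^rF_\alpha$, where $F_\alpha$ has leading coefficient $1$. By \eqref{basis}, the logarithm of the norm of any $F\in W$ is at least $\fm_v(F)-O(\log L)$. Also $\fm_v(P^rF_\alpha)\ge r\fm_v(P)$. Therefore
$$h(W')\ge\bigl(r\hhat_\bd(P)-O(\log L)\bigr)\dim W'.$$

On the other hand, $P^r$ divides $F$ if and only if $P$ divides $\partial_{x_1}^jF$ for all $j<r$. By hypothesis, $W'$ is thus the common kernel of the linear forms $F\mapsto\partial_{x_1}^jF(z)/j!$ with $j<r$ and $z\in S$. At a finite place, the coefficients of such a form are bounded by $\exp(L\sum_iG_{d_i,v}(z_i))$. At an infinite place the same bound holds up to a factor $L^{O(r)}$, by \eqref{basis}, \eqref{holder} and Cauchy's estimate on a circle of radius $L^{-2}$. So each form has height at most $L\eps+O(r\log L)$. A subspace has the same height as its annihilator \cite[\S2.8]{BG}, and Hadamard's inequality gives
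$$h(W')\le nrDL^{n-1}\bigl(L\eps+O(r\log L)\bigr).$$
Comparing the two bounds proves the proposition.
\end{proof}

\section{Moments of the bifurcation measures}\label{sec:moments}

\subsection{Statement of the moment identities}\label{setup}
Fix $\bd=(d,e)$. Let $P=\sum P_{ij}x^iy^j\in K[x,y]$ be absolutely irreducible of degree $D$, involving both variables, and put $H=\hhat_\bd(P)$. Let $\tilde C$ be the smooth projective model of $P=0$. The functions $x$ and $y$ on $\tilde C$ have degrees $a=\deg_yP$ and $b=\deg_xP$. Let $\Sigma$ be the set of points where $x$ or $y$ has a pole, and let $i_Q,j_Q\in\{0,\dots,D\}$ be their pole orders at $Q\in\Sigma$.

A \emph{weight} is a pair $w=(s,t)$ of integers in $[1,3D]$ such that $t/s$ is not a quotient of two integers in $[1,D]$. Then $si+tj$ attains its maximum on the support of $P$ at a single \emph{leading monomial}, and $ti_Q\ne sj_Q$ for all $Q\in\Sigma$. Put
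$$E_w=\sum_{Q\in\Sigma}\max(ti_Q,sj_Q)\,Q,\qquad\delta_w=\deg E_w.$$
Define a formal differential at each $Q\in\Sigma$, and a linear form on polynomials, by
$$\omega_{w,Q}=\frac1{\delta_w}\begin{cases}t\,\theta_d(x)\,\rd x/x&\text{if }ti_Q>sj_Q,\\ s\,\theta_e(y)\,\rd y/y&\text{if }ti_Q<sj_Q,\end{cases}\qquad\ell_w(F)=-\sum_{Q\in\Sigma}\Res_Q(F\omega_{w,Q}).$$
Since $\theta_d$ and $\theta_e$ have rational coefficients, $\ell_w$ maps $K[x,y]$ to $K$.

\begin{prop}\label{moments}
Let $k\ge1$ be an integer. If $H\le(2Dk)^{-\kappa_1}$, then $\ell_w(F)=\ell_{w'}(F)$ for all weights $w,w'$ and all polynomials $F$ of degree at most $k$.
\end{prop}

\subsection{Local estimates}
Give $E_w$ the Green functions
$$g_{w,v}=\max\bigl(tG_{d,v}(x),\,sG_{e,v}(y)\bigr).$$
They are induced by the morphism $(1:x^t:y^s)$ at the finite places. At the infinite places they are continuous and subharmonic off $\Sigma$, and near $Q\in\Sigma$ they equal $t\log|x|$ or $s\log|y|$ plus a harmonic function vanishing at $Q$. The resulting adelic divisor $\Ebar_w$ is thus semipositive and effective. The points of $\Sigma$ have height $0$, so it is nef.

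If $x^iy^j$ is the leading monomial for $w$, put $\eps_{w,v}=\fm_v(P)-\log|P_{ij}|_v$. By the product formula,
\begin{equation}\label{defects}
\sum_vN_v\eps_{w,v}=H.
\end{equation}

\begin{lemma}\label{support}
We have $\eps_{w,v}\ge0$ for every $v$. If $v\mid\infty$, then $\int F\,c_1(\Ebar_w)_v=\delta_w\ell_w(F)$ for all $F\in K[x,y]$. If in addition $\eps_{w,v}\le1/4$, then $g_{w,v}\ll D^3\sqrt{\eps_{w,v}}$ on the support of $c_1(\Ebar_w)_v$.
\end{lemma}

\begin{proof}
The first assertion is clear at finite places, so let $v\mid\infty$. The integral formula is Green's formula on $\{g_{w,v}<R\}$ for large $R$. Indeed $F$ is holomorphic there, and the boundary consists of small loops around the points $Q\in\Sigma$, along which $\rd^cg_{w,v}=\delta_w\omega_{w,Q}/(2\pi\sqrt{-1})$.

Put $M=D+1$. For $0<|z_1|,|z_2|<1$ set
$$\xi_1=z_1^{-(Ms+1)}z_2^{-(Ms-1)},\qquad\xi_2=(z_1z_2)^{-Mt},\qquad f(z_1,z_2)=\frac{P(\Psi_d(\xi_1),\Psi_e(\xi_2))}{P_{ij}\,\xi_1^i\xi_2^j}.$$
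The monomial $x^iy^j$ is still the only leading one for each of the pairs $(Ms\pm1,Mt)$. So every term in the Laurent expansion of $f-1$ has positive degree in both $z_1$ and $z_2$. Hence $f$ is holomorphic on the unit bidisc, and $f(z_1,0)=1$.

For $\rho<1$, let $J(z_1)$ be the mean of $\log|f(z_1,z_2)|$ over $|z_2|=\rho$. This function is subharmonic and nonnegative. Let $I_\rho\ge0$ be its mean over $|z_1|=\rho$. As $\rho\to1$, the image under $(\Psi_d(\xi_1),\Psi_e(\xi_2))$ of the Haar measure on $|z_1|=|z_2|=\rho$ tends to $\mu_d\otimes\mu_e$. Since $\log|P|$ is upper semicontinuous, $\limsup I_\rho\le\eps_{w,v}$. In particular $\eps_{w,v}\ge0$.

At a point of the support where $g_{w,v}>0$ we must have $tG_d(x)=sG_e(y)$, as otherwise $g_{w,v}$ is harmonic nearby. Write this common value as $2Mst\,r$. The monomial map $(z_1,z_2)\mapsto(\xi_1,\xi_2)$ is an isogeny of $\Gm^2$, so the point gives a zero of $f$ with $|z_1|=|z_2|=\exp(-r)$. For $\rho$ near $1$, Jensen's formula and the Poisson inequality yield
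$$r+\log\rho\le J(z_1)\le\frac{\rho+\exp(-r)}{\rho-\exp(-r)}\,I_\rho.$$
In the limit $r\tanh(r/2)\le\eps_{w,v}\le1/4$. Thus $r\ll\sqrt{\eps_{w,v}}$, as required.
\end{proof}

\begin{lemma}\label{crude}
Let $F=\varphi_{d,\alpha}(x)\varphi_{e,\beta}(y)$ with $\alpha+\beta\le k$, and put $N=3Dk$. There is a positive integer $q\le\poly(Dk)$ such that
$$\log|\ell_w(F)|_v\le(N+1)\eps_{w,v}+\begin{cases}O(DN)&v\mid\infty,\\-\log|q|_v&v\nmid\infty.\end{cases}$$
\end{lemma}

\begin{proof}
Fix a complex embedding and consider the torus $|x|=R^s$, $|y|=R^t$ with $R$ large. For $|x|=R^s$, the roots $y$ of $P$ with $|y|<R^t$ are the branches at the points $Q$ with $ti_Q>sj_Q$. The symmetric statement holds for the roots in $x$. By the residue theorem, $\delta_w\ell_w(F)$ is the constant term of the Laurent expansion on this torus of
$$F\cdot\frac{t\,\theta_d(x)\,y\,\partial_yP+s\,\theta_e(y)\,x\,\partial_xP}{P_{ij}x^iy^j}\cdot\sum_{m\ge0}\Bigl(1-\frac P{P_{ij}x^iy^j}\Bigr)^m.$$
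Give $x$ and $y$ the degrees $s$ and $t$. The terms of $F$ have degree at most $N$, those of the fraction have degree at most $0$, and those of the bracket have degree at most $-1$. So only the indices $m\le N$ and the moments of order at most $N$ contribute. By Lemma \ref{denominators}, these moments of $\mu_d$ and $\mu_e$ have a common denominator at most $(N+1)^2$. Taking for $q$ this denominator times $\delta_w$ gives the bound at finite places. At infinite places we use \eqref{coefficients}, the bound $|\nu_l|\le2^l$, and the bound $\exp(O(k))$ for the coefficients of $F$, whose factors have all their roots in the disc of radius $2$.
\end{proof}

\subsection{Proof of Proposition \ref{moments}}
Let $\Ebar_x$ and $\Ebar_y$ be the polar divisors of $x$ and $y$, with the Green functions $G_{d,v}(x)$ and $G_{e,v}(y)$. Both are nef, and \eqref{pairing} gives $\Ebar_x^2=\Ebar_y^2=0$. Let $P_a(x)$ be the leading coefficient of $P$ as a polynomial in $y$. Then
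$$h_{\Ebar_x}(E_y)=\sum_vN_v\fm_v(P_a),\qquad\int G_{e,v}(y)\,c_1(\Ebar_x)_v=\fm_v(P)-\fm_v(P_a),$$
as one sees by factoring $P_a$, and by factoring $P$ in the variable $y$. Hence $\Ebar_x\cdot\Ebar_y=H$.

The adelic divisor $t\Ebar_x+s\Ebar_y-\Ebar_w$ is effective, and likewise for $w'=(s',t')$. So $\Ebar_w\cdot\Ebar_{w'}\le(ts'+st')H$. Also $\Ebar_w^2\ge0$ and $\Ebar_{w'}^2\ge0$. The class $\Ebar=\Ebar_w/\delta_w-\Ebar_{w'}/\delta_{w'}$ therefore has degree $0$ and satisfies
\begin{equation}\label{energy}
-\Ebar^2\ll D^2H.
\end{equation}

By linearity we may take $F$ as in Lemma \ref{crude}. Put $\gamma=\ell_w(F)-\ell_{w'}(F)\in K$. Call an infinite place \emph{good} if $\eps_{w,v}+\eps_{w',v}\le\sqrt H$. By \eqref{defects}, the sum of $N_v$ over the other infinite places is at most $2\sqrt H$. If $\kappa_1$ is large, Lemma \ref{support} shows that at a good place $c_1(\Ebar)_v$ is supported over
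$$Z=\{(x,y)\in\C^2:G_d(x)\le1/k,\ G_e(y)\le1/k\}.$$

Choose a smooth $\chi:\C^2\to[0,1]$, equal to $1$ on $Z$ and supported within distance $k^{-2}$ of $Z$, with $|\nabla\chi|\ll k^2$. By \eqref{basis} and \eqref{holder}, $|F|\ll k^2$ within distance $2k^{-2}$ of $Z$. Hence $|\nabla(\chi F)|\ll k^4$. At a good place put $\psi_v=\operatorname{Re}(u_v\chi F)$, where $|u_v|=1$ and $u_v\gamma=|\gamma|_v$. At every other place put $\psi_v=0$. The support of $\chi$ lies in a ball of absolutely bounded radius, in which the curve has area $O(D)$. So the Dirichlet integral of $\psi_v$ is $O(Dk^8)$, and the adelic divisor $\psi=(0,(\psi_v))$ has $-\psi^2\ll Dk^8$. By Lemma \ref{support}, Cauchy--Schwarz and \eqref{energy},
$$\sum_{v\text{ good}}N_v|\gamma|_v=\Ebar\cdot\psi\ll(D^3k^8H)^{1/2}.$$

Suppose that $\gamma\ne0$, so that $H>0$. The sum of $N_v$ over the good places is at least $1/2$. By concavity, they contribute at most $\frac14\log H+O(\log2Dk)$ to $\sum_vN_v\log|\gamma|_v$. By Lemma \ref{crude} and \eqref{defects}, the remaining places contribute at most $O(D^2k\sqrt H+\log2Dk)$. For large $\kappa_1$ the total is negative, which contradicts the product formula. \qed

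\section{A lower bound for the height}\label{sec:gap}

\begin{theorem}\label{gap}
Let $n\ge2$, and let $P\in\Qbar[x_1,\dots,x_n]$ be irreducible of degree at most $D$ and involve every variable. If $\hhat_\bd(P)\le(2D|\bd|)^{-\kappa_2}$, then one of the following holds:
\begin{itemize}
\item[(i)] $n=2$, $d_1=d_2<\infty$, and $P$ is proportional to $x_2-\zeta x_1$ with $\zeta^{d_1-1}=1$;
\item[(ii)] all the $d_i$ are infinite, and $P$ has exactly two terms.
\end{itemize}
\end{theorem}

Until \S\ref{slicing} we take $n=2$ and keep the notation of \S\ref{setup}. Put $B=2D|\bd|$ and $k=B^{\kappa_3}$, where $\kappa_3$ is a large integer. We take $\kappa_2$ so large that Proposition \ref{moments} applies and $\exp(2Hk)\le4/3$. The curve $\tilde C$ has genus at most $D^2$, so a nonzero differential with $O(D^2)$ poles, such as $\rd x$, has $O(D^2)$ zeros.

\begin{lemma}\label{duality}
For any two weights $w,w'$, there is a rational differential $\eta$ on $\tilde C$ with at most $D^2$ poles such that
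$$\ord_Q\bigl(\eta-(\omega_{w,Q}-\omega_{w',Q})\bigr)\ge k-D^2\qquad(Q\in\Sigma).$$
\end{lemma}

\begin{proof}
Put $\omega_Q=\omega_{w,Q}-\omega_{w',Q}$. We use only that $\omega_Q$ has at most a simple pole and that $\sum_Q\Res_Q(F\omega_Q)=0$ for $\deg F\le k$. So after a linear change of coordinates we may assume that $P$ is monic of degree $D$ in $y$. The polar divisor $E$ of $x$ then has support $\Sigma$ and dominates that of $y$.

Put $\Gamma=\partial_yP$ and $\lambda=k-D+1$, and write $P(x,T)/(T-y)=\sum b_j(x,y)T^j$, where $\deg b_j\le D-1-j$. For $f\in H^0(\lambda E)$, Lagrange interpolation gives $f\Gamma=\sum_j\Tr(fb_j)y^j$, the trace being taken to $\Qbar(x)$. This is a polynomial of degree at most $k$. Therefore $\sum_Q\Res_Q(f\Gamma\omega_Q)=0$ for all $f\in H^0(\lambda E)$. By Serre duality there is a rational differential $\eta_0$, regular off $\Sigma$, with $\ord_Q(\eta_0-\Gamma\omega_Q)\ge\lambda$ on $\Sigma$. Since $\Gamma$ has at most $D(D-1)$ zeros and $\#\Sigma\le D$, we may take $\eta=\eta_0/\Gamma$.
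\end{proof}

\subsection{The poles of $x$ and $y$}
Call $j_Q/i_Q\in[0,\infty]$ the \emph{slope} of $Q\in\Sigma$. Suppose first that the slopes are not all equal. Let $j_0/i_0$ be the least slope, and let $j_1/i_1$ be the next larger quotient of integers in $[0,D]$, allowing $1/0$. Then
$$w=(s,t)=(i_0+i_1,j_0+j_1),\qquad w'=(s',t')=(2i_0+i_1,2j_0+j_1)$$
are weights, and the ratios $t/s\ne t'/s'$ lie strictly between these two quotients. Let $\alpha>0$ be the sum of $i_Q$ over the points of least slope, and let $\beta>0$ be the sum of $j_Q$ over the others. Then $\delta_w=t\alpha+s\beta$ and $\delta_{w'}=t'\alpha+s'\beta$. So the rational numbers $c=t/\delta_w-t'/\delta_{w'}$ and $c'=s/\delta_w-s'/\delta_{w'}$ are nonzero. To order $k-D^2$, the differential $\eta$ of Lemma \ref{duality} agrees with $c\,\theta_d(x)\,\rd x/x$ at a pole of $x$, and with $c'\theta_e(y)\,\rd y/y$ at a pole of $y$.

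The functions $x\eta/\rd x$ and $y\eta/\rd y$ have degree $O(D^2)$. If $d$ or $e$ is finite, this contradicts Lemma \ref{multiplicity}. If $d=e=\infty$, counting zeros gives $c\,\rd x/x=\eta=c'\rd y/y$. Then a nontrivial Laurent monomial is constant on $\tilde C$, and (ii) holds.

Suppose now that the slopes are all equal. Then $\Delta_Q:=i_Q/a=j_Q/b$ satisfies $\Delta_Q\ge1/D$ and $\sum_Q\Delta_Q=1$. The function $y$ is integral over $\Qbar[x]$, and its branches at infinity are $O(x^{b/a})$. So $P$ contains $y^a$ and $x^b$, and
\begin{equation}\label{triangle}
ai+bj\le ab\quad\text{whenever }P_{ij}\ne0.
\end{equation}

If $d=e=\infty$, we apply the same reasoning to $x^by^aP(1/x,1/y)$, which has the same height and degree at most $2D$. Either it has two terms, or it also satisfies \eqref{triangle}. In the latter case the support of $P$ lies on a line, and irreducibility again gives (ii).

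We may therefore assume from now on that the slopes are equal, that $d\le e$, and that $d<\infty$.

\subsection{Comparing denominators}
\begin{lemma}\label{degrees}
We have $d=e$, and $a/b$ is an integral power of $d$.
\end{lemma}

\begin{proof}
The weights $(1,D+1)$ and $(D+1,1)$ have leading monomials $y^a$ and $x^b$. For them, Proposition \ref{moments} reads
\begin{equation}\label{traces}
\ell(F):=\frac1a\int\Tr_xF\,\rd\mu_d=\frac1b\int\Tr_yF\,\rd\mu_e\qquad(\deg F\le k),
\end{equation}
where $\Tr_x$ and $\Tr_y$ are the traces to $K[x]$ and $K[y]$. By \eqref{defects}, above each prime $p$ there is a place $v$ at which all coefficients of $P/P_{0a}$ and of $P/P_{b0}$ have absolute value at most $\exp(2H)$. We use only such places.

Suppose that $e=\infty$ or $\gcd(d,e)=1$. Let $m$ be least with $d^m>D$, and take $F=x^{d^m-1}$. By Newton's identities, $\|\Tr_yF\|_v\le\exp(2Hk)<2$. For $p\mid d$ the moments of $\mu_e$ are $p$-integral, so \eqref{traces} and Lemma \ref{denominators} give $|b/d^m|_p<2$. As this holds for all $p\mid d$, we get $d^m\mid b$, which is absurd.

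So $e$ is finite and some prime $p$ divides both $d$ and $e$. Put $q=|d|_p^{-1}\ge2$. For $0\le\lambda\le k$ define
$$\cN(\lambda)=\max\{|\ell(x^iy^j)|_v:ai+bj\le\lambda\}.$$
For $j<a$ let $T_j=\Tr_x(y^j)/a$, a polynomial of degree at most $bj/a<D$, and put $\gamma=\max_j\|T_j\|_v\ge1$. We claim that, if $d^m>D$, then
\begin{equation}\label{steps}
\gamma q^m\le\cN(\lambda)\le\tfrac43\gamma q^m\qquad\text{for }ad^m+2D^2\le\lambda\le ad^{m+1}-2D^2,\ \lambda\le k.
\end{equation}

For the upper bound, reduce $x^iy^j$ modulo $P$ by eliminating $y^a$ at most $k$ times. By \eqref{triangle}, the result is a combination of monomials $x^{i'}y^{j'}$ with $j'<a$ and $ai'+bj'\le\lambda$, and its coefficients have absolute value at most $4/3$. Each $x^{i'}T_{j'}$ has degree at most $\lambda/a<d^{m+1}-1$, so Lemma \ref{denominators} applies.

For the lower bound, choose $j$ with $\|T_j\|_v=\gamma$, and let $l$ be the largest exponent at which $T_j$ has a coefficient of absolute value $\gamma$. Expand $\ell(x^{d^m-1-l}y^j)=\int x^{d^m-1-l}T_j\,\rd\mu_d$ in moments. By Lemma \ref{denominators}, the term containing $\nu_{d^m-1}$ has absolute value $\gamma q^m$. The earlier terms have smaller moments. The later terms have smaller coefficients, and moments of absolute value at most $q^m$. This proves \eqref{steps}.

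Let $ad^m\in[B^3,k/2]$. By \eqref{steps}, $\cN$ grows by a factor of at least $3q/4\ge3/2$ across the interval $[ad^m-2D^2,ad^m+2D^2]$. But the second expression in \eqref{traces} gives the analogue of \eqref{steps} with $(b,e)$ in place of $(a,d)$. By that analogue, $\cN$ would grow by a factor of at most $4/3$ if the interval were at distance at least $2D^2$ from every number $be^{m'}$. Hence $ad^m$ lies within $4D^2$ of some $be^{m'}$.

Now take $ad^m\in[B^5,B^6]$. Then $|ad^m-be^{m'}|\le4D^2$ and $|ad^{m+1}-be^{m''}|\le4D^2$ for some $m''>m'$. It follows that
$$(e-d)be^{m'}\le be^{m''}-d\,be^{m'}\le4D^2(d+1)<be^{m'},$$
so $e=d$. Finally $ad^m-bd^{m'}$ is divisible by $d^{\min(m,m')}>4D^2$, so it is zero.
\end{proof}

\subsection{The equation of the curve}
By Lemma \ref{degrees}, we can choose $A=ad^m=bd^{m'}$ in $[B^{\kappa_4},B^{\kappa_4+1}]$. Here $\kappa_4$ is large, and we take $\kappa_3\ge\kappa_4+7$. Let $\eta$ be given by Lemma \ref{duality} for the weights $(1,D+1)$ and $(D+1,1)$. It approximates $a^{-1}\theta_d(x)\,\rd x/x-b^{-1}\theta_d(y)\,\rd y/y$ at every $Q\in\Sigma$. For $0\le r\le3$ put
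$$A_r=d^rA,\quad X_r=p_{m+r}(x),\quad Y_r=p_{m'+r}(y),\quad\rho_r=X_r/Y_r,\quad\tau_r=\dlog\rho_r-A_r\eta.$$
Both $X_r$ and $Y_r$ have a pole of order $A_r\Delta_Q$ at $Q\in\Sigma$. By Lemmas \ref{denominators} and \ref{duality},
\begin{equation}\label{contact}
\ord_Q\tau_r\ge(dA_r-D)\Delta_Q-1\qquad(Q\in\Sigma).
\end{equation}

\begin{lemma}\label{vanishing}
We have $\tau_0=0$ or $\tau_1=0$.
\end{lemma}

\begin{proof}
The function $R_r=X_rY_r\tau_r/\rd x$ has $O(D^2)$ poles off $\Sigma$. By \eqref{contact}, its order at $Q\in\Sigma$ is at least $((d-2)A_r-D)\Delta_Q$. If $d\ge3$, then $R_0$ has more zeros than poles, so it vanishes.

Let $d=2$. Then $\deg R_r\ll D^2$. Write $f'=\rd f/\rd x$. We claim that if $R_r\ne0$, then
\begin{equation}\label{ode}
X_r''=U_rX_r'+V_rX_r
\end{equation}
for functions $U_r,V_r$ of degree $O(D^2)$. The argument follows Laguerre's classical derivation of differential equations for Pad\'e approximants.

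Drop the index $r$. Put $f=A_r\eta/\rd x$, which has degree $O(D^2)$, and let $\mathcal D$ be the operator $g\mapsto g'+fg$. Then $R=X'Y-X\,\mathcal DY$ and $\mathcal DR=X''Y-X\,\mathcal D^2Y$. Hence
$$RX''-(\mathcal DR)X'=SX,\qquad\text{where }S=X'\,\mathcal D^2Y-X''\,\mathcal DY.$$
Off $\Sigma$, the definition of $S$ bounds its pole order by a constant times the sum of the zero order of $\rd x$ and the pole order of $f$. On $\Sigma$ the functions $X'/X$ and $X''/X$ are regular, so the poles of $S$ there are bounded by those of $R$ and $\mathcal DR$. Thus $\deg S\ll D^2$, and \eqref{ode} holds with $U=\mathcal DR/R$ and $V=S/R$.

Suppose that $R_0R_1\ne0$. Substitute $X_1=X_0^2+x$ in \eqref{ode} for $r=1$, and use \eqref{ode} for $r=0$. With $T=X_0'/X_0$ we obtain
$$2T^2+2(U_0-U_1)T+2V_0-V_1=(U_1+xV_1)/X_0^2.$$
By Lemma \ref{denominators}, $T=2^m\theta_2(x)/x+O(X_0^{-2})$ at each $Q\in\Sigma$. So a quadratic expression in $\theta_2(x)$, with nonzero leading coefficient and with coefficients of degree $O(D^2)$, vanishes at $Q$ to order at least $2A/D-O(D^2)$. For large $\kappa_4$ this contradicts Lemma \ref{multiplicity}.
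\end{proof}

\begin{lemma}\label{propagation}
If $r\le2$ and $\tau_r=0$, then $\rho_r^d=\rho_{r+1}=x/y$ and $\tau_{r+1}=0$.
\end{lemma}

\begin{proof}
Since $\dlog\rho_r=A_r\eta$, the function $\rho_r$ has at most $D^2$ distinct zeros. Each is a zero of $X_r$, and has multiplicity at most $D$ because $p_{m+r}$ has simple roots. So $\deg\rho_r\le D^3$. The function
$$\sigma=\frac{\rho_{r+1}}{\rho_r^d}=1+\frac{x-y\rho_r^d}{X_r^d(1+y/Y_r^d)}$$
equals $1$ on $\Sigma$, and $\dlog\sigma=\tau_{r+1}$. By \eqref{contact}, $\ord_Q(\sigma-1)\ge(d^2A_r-D)\Delta_Q$. Hence $x-y\rho_r^d$ vanishes on $\Sigma$ to total order at least $(d^2-d)A_r-D$. Its degree is at most $2D+dD^3$, so it is zero. Then $\sigma=1$, and the lemma follows.
\end{proof}

Take $r\in\{0,1\}$ with $\tau_r=0$, and apply Lemma \ref{propagation} to $r$ and to $r+1$. We get $(x/y)^d=\rho_{r+1}^d=x/y$. So (i) holds, and Theorem \ref{gap} is proved for $n=2$.

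\subsection{Hypersurfaces}\label{slicing}
Let $n\ge3$, and increase $\kappa_2$ by $1$. Choose two of the variables, call them $x,y$, and let $d,e$ be the corresponding entries of $\bd$. Write $P_z(x,y)$ for the specialization of the other variables at $z\in\Qbar^{n-2}$. We claim that the $z$ with $P_z\ne0$ and $\hhat_{(d,e)}(P_z)\le2(2D|\bd|)^{-\kappa_2}$ are Zariski dense.

For each of the other variables $x_i$, take a sequence of distinct Galois orbits in $\cP_{d_i}$, or of roots of unity if $d_i=\infty$. They equidistribute to $\mu_{d_i}$; for finite $d_i$ this is \cite[Theorem 3.1]{GKNY}. Form the products of these orbits, and delete the points of any given hypersurface over $K$ containing all $z$ with $P_z=0$. The deleted proportion tends to $0$, so the resulting Galois-stable sets $Z$ equidistribute to the product measure. The mean of $\hhat_{(d,e)}(P_z)$ over $Z$ is the sum over $v$ of $N_v$ times the mean of $\fm_v(P_z)$. At finite places $\fm_v(P_z)\le\fm_v(P)$, because $z$ is integral. At infinite places $z\mapsto\fm_v(P_z)$ is upper semicontinuous, with integral $\fm_v(P)$. So the upper limit of the means is at most $\hhat_\bd(P)$, and the claim follows.

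For these $z$, the case $n=2$ applies to every irreducible factor of $P_z$ that involves both $x$ and $y$, because $\hhat$ is additive and nonnegative. Define
$$\Gamma=\partial_xP\,\partial_yP\cdot\begin{cases}y^{d-1}-x^{d-1}&\text{if }d<\infty,\\ \prod_{1\le|s|,|t|\le D}(sx\,\partial_xP+ty\,\partial_yP)&\text{if }d=e=\infty.\end{cases}$$
Every irreducible factor of $P_z$ divides $\Gamma_z$. Indeed, a factor in one variable divides the derivative of $P_z$ in the other. A factor with two terms in both variables is an eigenvector of one of the derivations $sx\partial_x+ty\partial_y$, so it divides the image of $P_z$ under that derivation. Thus $\{P=\Gamma=0\}$ contains a curve over a Zariski dense set of $z$, which forces $P\mid\Gamma$.

If some $d_i$ is finite, take $x=x_i$. Then $P$ divides $y^{d-1}-x^{d-1}$, which is impossible since $P$ involves a third variable. So all the $d_i$ are infinite. For each pair of variables, some $sx\,\partial_xP+ty\,\partial_yP$ with $st\ne0$ is divisible by $P$, and hence is a constant multiple of $P$. So any two exponents are affine functions of each other on the support of $P$. The support therefore lies on a line, and irreducibility gives (ii). \qed

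\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Counting small points}
Let $V\subset\Gm^n$ be irreducible over $\Qbar$, of degree at most $D$. Each minimal algebraically dependent set of coordinates on $V$ satisfies an irreducible polynomial of degree at most $D$ that involves all of them. We call these polynomials the \emph{minimal relations} of $V$.

If every minimal relation has two terms, then $V$ is a coset. To see this, choose a transcendence basis among the coordinates. Each remaining coordinate is tied to the basis by an equation $x^\alpha=\gamma$ with $\alpha\in\Z^n$, and these equations cut out a finite union of cosets of dimension $\dim V$. If all the $\gamma$ are roots of unity, then $V$ is a torsion coset.

\begin{prop}\label{dichotomy}
Let $V$ be as above and let $B=2D|\bd|$. At least one of the following holds:
\begin{itemize}
\item[(a)] the points of $V$ with $h_\bd\le B^{-\kappa_5}$ lie on a hypersurface of degree at most $B^{\kappa_5}$ not containing $V$;
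\item[(b)] every minimal relation of $V$ in two or more variables satisfies (i) or (ii) of Theorem \ref{gap} in those variables. In particular, $V$ is a coset.
\end{itemize}
\end{prop}

\begin{proof}
If (a) fails, every minimal relation satisfies the hypothesis of Proposition \ref{small} with $L=\lfloor B^{\kappa_5}/n\rfloor$ and $\eps=B^{-\kappa_5}$. For large $\kappa_5$, Theorem \ref{gap} applies to those in two or more variables.
\end{proof}

Put $h_*(z)=\inf_\bd h_\bd(z)$. This function vanishes on $\cP^n$, and it is at most $\sum h(z_i)$.

\begin{theorem}\label{bogomolov}
Let $V\subset\Gm^n$ be defined over $\Qbar$ by polynomials of degree at most $D$. Then at most $(2D)^{\kappa_6}$ points $z\in V^\circ(\Qbar)$ satisfy $h_*(z)<(2D)^{-\kappa_6}$.
\end{theorem}

\begin{proof}
First fix $\bd$. The components of $V$ have total degree at most $D^n$. Discard those that are positive-dimensional cosets, and intersect every other positive-dimensional component with the hypersurface of Proposition \ref{dichotomy}(a). After $n$ repetitions only points remain. By B\'ezout's theorem, there is an integer $\kappa_7$ such that
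\begin{equation}\label{fixed}
\#\{z\in V^\circ(\Qbar):h_\bd(z)\le(2D|\bd|)^{-\kappa_7}\}\le(2D|\bd|)^{\kappa_7}.
\end{equation}

Now put $T_0=1$ and $T_{l+1}=2n(2DT_l)^{\kappa_7}$, so that $T_{n+1}\le\poly(D)$. Suppose that $h_\bd(z)\le1/T_{n+1}$ for some $\bd$. One of the intervals $(T_l,T_{l+1}]$ with $0\le l\le n$ contains no entry of $\bd$. Form $\bd'$ by replacing the entries larger than $T_{l+1}$ by $\infty$. Then $|\bd'|\le T_l$, and \eqref{weil} gives
$$h_{\bd'}(z)\le\frac{1+n\log2}{T_{l+1}}\le(2D|\bd'|)^{-\kappa_7}.$$
There are at most $T_n^n$ possibilities for $\bd'$. Summing \eqref{fixed} over them proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
For (b), let $V_1$ be cut out by all polynomials of degree at most $D$ that vanish on $V\cap\cP^n$. Then $V_1\subset V$ is defined over $\Qbar$, and $V^\circ\cap\cP^n\subset V_1^\circ$. Apply Theorem \ref{bogomolov} to $V_1$.

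For (a), suppose that $V\cap\cP^n$ is dense. Then $V$ is defined over $\Qbar$. Its constant coordinates lie in $\cP$, and we drop them. Choose a sequence in $V\cap\cP^n\cap\Gm^n$ that eventually leaves every proper subvariety of $V$ over $\Qbar$. After passing to a subsequence, the degree attached to each coordinate is either constant or tends to infinity. Let $\bd$ be the vector of limits. By \eqref{weil}, $h_\bd\to0$ along the sequence, so Proposition \ref{dichotomy}(b) holds. In a relation $x^\alpha=\gamma$ of type (ii), the coordinates involved have Weil height tending to $0$, so $h(\gamma)=0$ and $\gamma$ is a root of unity. Hence $V\cap\Gm^n$ is a torsion coset.

Conversely, a root of unity $c$ of even order satisfies $c^{d-1}=-1$ for some $d\ge2$, and then $c\in\cP_d$. Write $T=\zeta T_0$, with $\zeta$ a torsion point and $T_0$ a subtorus. The points $\zeta t$, with $t\in T_0$ of $2$-power order, are dense in $T$. The $i$-th coordinate of such a point has odd order for only one value of $t_i$. Since no coordinate is constant on $T$, the points whose coordinates all have even order remain dense.
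\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
At most $2D$ points of $C$ lie on the axes, so (a) follows from Theorem \ref{higher}(b).

For (b) we may assume that $C$ is a binomial curve $x^ry^s=\gamma$ with $\gamma\in\Qbar$, and is not one of the excluded lines. Proposition \ref{dichotomy} with $\bd=(d,d)$ gives $\#(C\cap\cP_d^2)\le\poly(Dd)$. So we may also assume that $d-1>3(2D)^{\kappa_6}$. The map $(x,y)\mapsto(u_1,u_2)=(1+x^{d-1},1+y^{d-1})$ is $(d-1)$-to-one from $C\cap\Gm^2$ onto
\begin{equation}\label{shifted}
(u_1-1)^r(u_2-1)^s=\gamma^{d-1},\qquad u_1,u_2\ne1.
\end{equation}
The irreducible equation of this curve has degree $D$. It has at least three terms unless $r=-s=\pm1$ and $\gamma^{d-1}=1$, which is the excluded case. By \eqref{weil}, the image of a point of $\cP_d^2$ has $h_*<3/(d-1)$. By Theorem \ref{bogomolov}, there are at most $(2D)^{\kappa_6}+2D$ such images.
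\end{proof}

\subsection{A common degree}
Put $\Lambda_d=\{c^{d-1}:c\in\cP_d\}$, and let $\omega$ be a primitive cube root of unity. For $c\ne0$, the map $z^d+c$ is conjugate to $\lambda z^d+1$ with $\lambda=c^{d-1}$. So $c\in\cP_d$ if and only if $c^{d-1}\in\Lambda_d$. The critical orbit of $\lambda z^d+1$ begins with $0,\ 1,\ 1+\lambda,\ 1+\lambda(1+\lambda)^d$. This shows that
\begin{equation}\label{examples}
-1\in\Lambda_d;\qquad\xi-1\in\Lambda_d\ \text{ if }\xi^d=1;\qquad\omega^{\pm1}\in\Lambda_d\ \text{ if }d\equiv0,1\pmod6.
\end{equation}

\begin{lemma}\label{cyclotomic}
Let each of $u_1,u_2\ne1$ be zero or a root of unity. Let $r,s$ be nonzero coprime integers with $\max(|r|,|s|)\ge3$. If $(u_1-1)^r(u_2-1)^s$ is a root of unity, then $u_1-1$ and $u_2-1$ lie in $\{-1,\omega,\omega^{-1}\}$.
\end{lemma}

\begin{proof}
If one of the $u_i-1$ is a root of unity, then both are, and the conclusion follows because $|u|=|u-1|=1$ forces $u-1=\omega^{\pm1}$. Suppose that neither is. Then $u_i$ is a root of unity of order $n_i\ne1,6$. The numbers $\alpha_i=2-u_i-u_i^{-1}$ are totally positive, differ from $1$, and satisfy $\alpha_1^r\alpha_2^s=1$. Total positivity gives $\Q(\alpha_1)=\Q(\alpha_1^r)=\Q(\alpha_2^s)=\Q(\alpha_2)$.

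If this field is $\Q$, then $\alpha_i\in\{2,3,4\}$, and so $|r|,|s|\le2$. Otherwise, comparing the conductors of these real cyclotomic fields shows that $n_1=n_2$ or, up to symmetry, that $n_2=2n_1$ with $n_1$ odd. In the first case $\alpha_1$ and $\alpha_2$ are conjugate, so they have the same positive height and $|r|=|s|=1$. In the second case $\alpha_2$ is conjugate to $\sigma(\alpha_1)/\alpha_1$, where $\sigma(u_1)=u_1^2$. The function $\tau\mapsto\log\tau(\alpha_1)$ on $\operatorname{Gal}(\Q(u_1)/\Q)$ has a nonzero Fourier coefficient at some character $\chi$. Taking this coefficient in the relation gives $|r/s|=|\chi(\sigma)-1|$. This rational number is an algebraic integer and is at most $2$. Every case contradicts $\max(|r|,|s|)\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lines in (1) have infinitely many of the required points, since each $\cP_d$ is infinite. By Theorem \ref{higher}(a), it remains to consider a binomial curve $C:x^ry^s=\zeta$, with $\zeta$ of finite order $N$. Each solution of
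\begin{equation}\label{lambda}
\lambda_1^r\lambda_2^s=\zeta^{d-1},\qquad\lambda_1,\lambda_2\in\Lambda_d\setminus\{0\},
\end{equation}
gives $d-1$ points of $C\cap\cP_d^2$. In cases (2) and (3) we use \eqref{examples} to solve \eqref{lambda} for infinitely many $d$.

Suppose that $6\nmid r$ and $6\nmid s$, and take any $d\equiv1\pmod{6N}$. If $rs$ is odd, use $(\lambda_1,\lambda_2)=(-1,-1)$. If $3\nmid rs$, use one of $(\omega,\omega^{\pm1})$. Otherwise, up to symmetry, $2\mid r$ and $3\mid s$, and we use $(-1,\omega)$.

By symmetry we may now assume that $6\mid r$, so that $s$ is prime to $6$. If $N$ is even, use $(-1,-1)$ and any $d$ with $\zeta^{d-1}=-1$. If $N$ is odd and $3\mid N$, take $d=1+jN/3$, where $j\equiv2\pmod6$ if $9\mid N$, and $jN/3\equiv-1\pmod6$ otherwise. Then $d\equiv0,1\pmod6$ and $\zeta^{d-1}$ has order $3$, so one of $(-1,\omega^{\pm1})$ solves \eqref{lambda}.

Finally, let $6\mid r$ and $\gcd(N,6)=1$, and suppose that $C$ has infinitely many of the required points. By Theorem \ref{count}(b), $C\cap\cP_d^2\cap\Gm^2$ is nonempty for infinitely many $d$. The corresponding points $(u_1,u_2)$ lie on the finitely many curves \eqref{shifted} with $\gamma=\zeta$, none of which is binomial. Their Weil heights tend to $0$ by \eqref{weil}. By Theorem \ref{bogomolov}, a single point occurs for infinitely many $d$. Its coordinates have height $0$, so Lemma \ref{cyclotomic} applies. It shows that $(u_1-1)^r=1$, and that $\zeta^{d-1}=(u_2-1)^s$ has order $2$ or $3$. This contradicts $\gcd(N,6)=1$.
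\end{proof}

The method also answers the question in terms of the conjugacy invariant $\lambda=c^{d-1}$.

\begin{cor}
Let $V\subset\A^n$ be irreducible, with no constant coordinate. The points with coordinates in $\bigcup_d\Lambda_d$ are Zariski dense in $V$ if and only if $V+(1,\dots,1)$ is the closure of a torsion coset. In that case $V\cap\bigcup_d\Lambda_d^n$ is already dense.
\end{cor}

\begin{proof}
Sufficiency and the last assertion follow from \eqref{examples}. For necessity, choose a sequence and a limit vector $\bd$ as in the proof of Theorem \ref{higher}(a). Introduce coordinates $t_i$ by $t_i^{d_i-1}=\lambda_i$ if $d_i<\infty$, and $t_i=1+\lambda_i$ otherwise. A subsequence lifts to one component of the preimage of $V$ under this finite map, and $h_\bd\to0$ along it by \eqref{weil}. So Proposition \ref{dichotomy}(b) holds for that component. A relation of type (i) gives $1+\lambda_i=1+\lambda_j$. As before, a relation of type (ii) equates a monomial in the $1+\lambda_i$ to a root of unity. These equations make $V+(1,\dots,1)$ the closure of a torsion coset.
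\end{proof}

\subsection{The exponent}
\begin{proof}[Proof of Proposition \ref{exponent}]
The curve in (a) is a Fermat curve in $1/x$ and $1/y$, so it is irreducible. For each $\xi\ne1$ with $\xi^d=1$, it contains the $(d-1)^2$ points with $x^{d-1}=\xi-1$ and $y^{d-1}=\xi^{-1}-1$. These lie in $\cP_d^2$ by \eqref{examples}.

For (b), put $N=11D^2+1$. Let $Z\subset(\Gm^2)^N$ be the constructible set of $N$-tuples of distinct points lying on some curve of degree $D$ as in Theorem \ref{count}(a). By \cite{BS}, the number of torsion points on such a curve is at most $22$ times the area of its Newton polygon, hence at most $11D^2$. So $Z$ contains no torsion point.

If (b) failed, \eqref{weil} would give a sequence in $Z(\Qbar)$ with Weil height tending to $0$. After passing to a subsequence, its Zariski closure $Y$ is irreducible and every further subsequence is dense in $Y$. By Zhang's theorem \cite{Zhang}, an irreducible subvariety of a torus in which points of arbitrarily small height are dense is a torsion coset. So torsion points are dense in $Y$. But the constructible set $Z\cap Y$ contains a dense open subset of $Y$, a contradiction.
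\end{proof}

\end{document}
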